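\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\llcorner}
\newcommand{\tg}{\mathbf{t}}

\begin{document}

\title[Isotropic approximations on the cubic lattice]{Isotropic approximations of the Mumford-Shah functional on the cubic lattice}
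\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Mumford-Shah functional is the $\Gamma$-limit of a translation-invariant, monotone finite-difference scheme on $\Z^d$ with a fixed finite stencil if and only if $d\ge3$. The underlying result concerns two-valued spin systems with finite-range, translation-invariant interactions. In the plane their Wulff shape is always a polygon. In every dimension $d\geq 3$ we construct such a system whose Wulff shape is exactly a Euclidean ball.
\end{abstract}

\maketitle

\section{Introduction}
In the approach to image segmentation of Mumford and Shah \cite{MS}, a datum $g$ on a bounded domain $D\subset\R^d$ is replaced by a minimizer of
\begin{equation}\label{MS}
M\!S(u)=\int_D|\nabla u|^2\dd x+\beta\,\Hd(S_u)+\gamma\int_D|u-g|^2\dd x,
\end{equation}
where the discontinuity set $S_u$ represents the edges. For the existence theory we refer to \cite{DCL,AFP}, and for recent proofs of the conjectured structure of planar minimizers to \cite{Dea,OAI}. Images are given on a grid of pixels or voxels, so one would like to approximate \eqref{MS} by finite differences on $\e\Z^d$. The obstacle is that area is invariant under rotations, while the grid is not.

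The oldest discretization is the weak membrane \cite{BZ}, in which each squared nearest-neighbor difference is truncated at a threshold. Chambolle \cite{Ch95} showed that its planar $\Gamma$-limit measures edges in the $\ell^1$-norm. Isotropy has been recovered in several ways, each of which gives up either the grid or the fixed stencil. One can let the range of the interactions diverge in lattice units \cite{Go,Ch99}, use point clouds of diverging degree \cite{CCS}, or minimize over the triangulation as well \cite{ChDM}. Discretizations of the phase-field approximation \cite{AT} on a square grid need a mesh much finer than the transition layer \cite{BBZ}.

Strekalovskiy and Cremers \cite{SC} proposed to truncate the whole forward-difference gradient at once, and conjectured that the resulting scheme approximates \eqref{MS}. Ruf \cite{Ruf} disproved this. He showed that, for a large class of monotone multi-body schemes, the limit surface energy is that of an associated spin system. He then obtained \eqref{MS} with bounded degree, and with constants given by homogenization formulas, by replacing $\Z^d$ with a random point set that is isotropic in law (see also \cite{BCR}). This leaves open whether some other stencil succeeds on $\Z^d$. The available evidence points to a negative answer: Chambolle and Kreutz \cite{CK} proved that periodic ferromagnetic pair interactions of finite range always have a polytope as their Wulff shape.

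In this paper we answer the question in every dimension, both for monotone schemes and for spin systems.

\bigskip\noindent{\bf The main result}

\medskip\noindent
We fix a finite cube $\Lambda\subset\Z^d$ and consider, for $u:\Z^d\to\R^m$ and $\sigma:\Z^d\to\{\pm1\}$, the energies
\[
F_\e(u)=\sum_x\e^{d-1}f\Big(\Big(\e\Big|\frac{u(x+y)-u(x+z)}{\e}\Big|^2\Big)_{y,z\in\Lambda}\Big),\qquad
I_\e(\sigma)=\sum_x\e^{d-1}w\big(\sigma(x+\cdot)|_\Lambda\big).
\]
The sums run over the sites with $\e(x+\Lambda)\subset D$. The function $f$ is bounded and nondecreasing in each variable, and $w\geq0$ vanishes on constant patterns. Both penalize nearest-neighbor differences (Definitions \ref{d.spin} and \ref{d.scheme}). None of $\Lambda$, $f$, $w$ depends on $\e$, $x$ or $D$.

\begin{theorem*}
Let $\beta>0$ and $m\geq1$.
\begin{itemize}
\item[(a)] If $d\ge3$, there are $\Lambda$, $f$ and $w$ such that $F_\e$ $\Gamma$-converges to $\int_D|\nabla u|^2\dd x+\beta\Hd(S_u)$, and $I_\e$ $\Gamma$-converges to $\beta$ times the Euclidean perimeter.
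\item[(b)] If $d=2$, every surface energy density obtained in the limit from such energies is crystalline. In particular neither limit in {\rm(a)} is possible.
\end{itemize}
\end{theorem*}

We add a few comments.
\begin{itemize}
\item[(i)] To our knowledge, (a) gives the first finite-range, translation-invariant spin system with a round Wulff shape. Thus the theorem of \cite{CK} fails for multi-body interactions when $d\ge3$. By (b) its conclusion survives in the plane, with no ferromagnetic assumption.
\item[(ii)] Part (b) extends the counterexample in \cite{Ruf} from one scheme to all monotone ones. For planar images one has to give up translation invariance, as in \cite{Ruf}, or monotonicity, or the fixed stencil.
\item[(iii)] The construction also gives every norm of the form $\beta\|\sum_i\nu_iB_i\|$ with integer matrices $B_i$.
\item[(iv)] Part (a) is an existence theorem. The stencil is very large and we do not propose it for computations. Moreover, our $f$ may distinguish the pairs in $\Lambda$, whereas in \cite{Ruf} it depends on an unordered list of differences from the center. We do not know whether (a) holds in that smaller class.
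\end{itemize}

\medskip\noindent{\bf Plan of the paper}

\medskip\noindent
Section \ref{s.setting} introduces the energies. In Section \ref{s.results} we state the two theorems on spin systems, and in Section \ref{s.MS} we deduce the results on the Mumford-Shah functional. The passage from spins to real values uses the thresholding argument of \cite[Section 5.3]{Ruf}.

Section \ref{s.round} contains the construction. The inequality $t\ge|\nu|$ says that a certain matrix $t\,\mathrm{Id}-A(\nu)$, linear in $(t,\nu)$, is positive semidefinite \cite{BN}, hence a sum of matrices $z\otimes z$. If $d\geq3$, an interface has room for two transversal families of lines, both with densities $z$. Their crossings have density $z\otimes z$. A local conservation law ties the crossings to $t\,\mathrm{Id}-A(\nu)$, and the energy is $t$.

The representation of real numbers by balanced integer sequences with bounded carries comes from Kari \cite{Ka}; local rules enforcing prescribed slopes are studied in \cite{FS}. In our setting, however, rules can be broken at a finite price. We must therefore show that a defect saves only a bounded amount of energy, however large the region it influences. This kind of stability is related to the strict boundary condition of Mi\k{e}kisz \cite{Mi}. We obtain it from Lemma \ref{l.pos}, a one-sided discrete relative of the div-curl lemma \cite{Mu}, whose proof uses the stop operator of hysteresis theory \cite{BS}.

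In Section \ref{s.plane} we show that optimal planar interfaces have bounded width. Their energy is then computed by a finite graph.

\section{Setting and preliminaries}\label{s.setting}
Throughout, $D\subset\R^d$ is a bounded Lipschitz domain, $\Lambda_\rho=\Z^d\cap[-\rho,\rho]^d$, and distances between lattice sites refer to the maximum norm. At mesh size $\e$, a function $u$ on $\Z^d$ is identified with the function equal to $u(x)$ on $\e(x+[-\frac12,\frac12)^d)$. Discrete functionals are set to $+\infty$ on all other functions, and $\Gamma$-limits are taken in $L^1(D)$. For $\rho$ fixed and $O$ open we put $Z_\e(O)=\{x\in\Z^d:\e(x+\Lambda_\rho)\subset O\}$. We use the notation of \cite{AFP} for sets of finite perimeter and for $GSBV$. The space $GSBV^2$ consists of those $u\in GSBV$ with $\nabla u\in L^2$ and $\Hd(S_u)<\infty$. A norm is \emph{crystalline} if its unit ball is a polytope.

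\subsection{Spin energies}
A site $x$ is \emph{active} for $\sigma:\Z^d\to\{\pm1\}$ if $\sigma(x+e_i)\ne\sigma(x)$ for some $i$. We identify $\sigma$ with the set $\{\sigma=1\}$.

\begin{definition}\label{d.spin}
A \emph{spin density} is a function $w:\{\pm1\}^{\Lambda_\rho}\to[0,\infty)$ with $w(\pi)=w(-\pi)$, which vanishes on constant patterns and is positive whenever the center is active. We write $w(\sigma,x)=w(\sigma(x+\cdot)|_{\Lambda_\rho})$ and
\[
I_\e(\sigma,O)=\sum_{x\in Z_\e(O)}\e^{d-1}w(\sigma,x).
\]
A norm $\varphi$ is the \emph{surface tension} of $w$ if, for every $D$, the functionals $I_\e(\cdot,D)$ $\Gamma$-converge to $E\mapsto\int_{\partial^*E\cap D}\varphi(\nu_E)\dd\Hd$, with value $+\infty$ outside the sets of finite perimeter.
\end{definition}
We call $\sum_x\e^{d-1}w(\sigma,x)\delta_{\e x}$ the energy measure of $\sigma$. It controls the perimeter of $\{\sigma=1\}$ locally.

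\subsection{Monotone schemes}
Let $\mathcal P$ be the set of unordered pairs of distinct points of $\Lambda_\rho$. For a pattern $\pi\in\{\pm1\}^{\Lambda_\rho}$, let $\cut(\pi)\subset\mathcal P$ be the set of pairs on which $\pi$ takes both values.

\begin{definition}\label{d.scheme}
A \emph{monotone scheme} is a function $f:[0,\infty)^{\mathcal P}\to[0,\infty)$, nondecreasing in each variable, such that for some $c,C>0$
\begin{equation}\label{growth}
c\min\Big\{\sum_{i=1}^d\tau_{0e_i},1\Big\}\le f(\tau)\le C\min\Big\{\sum_{yz\in\mathcal P}\tau_{yz},1\Big\}.
\end{equation}
For $u:\Z^d\to\R^m$ we set $\tau_{yz}(x)=\e^{-1}|u(x+y)-u(x+z)|^2$ and
\[
F_\e(u,O)=\sum_{x\in Z_\e(O)}\e^{d-1}f(\tau(x)).
\]
The associated spin density is $w_f(\pi)=\sup_{s>0}f(s\mathbf 1_{\cut(\pi)})$.
\end{definition}
This class contains the schemes of \cite{Ch95,SC}. It also contains the energies of \cite{Ruf} with $p=2$ on $\Z^d$, provided the edges are translation invariant and include the forward bonds.

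\begin{lemma}[Thresholding]\label{l.thr}
Let $f$ be a monotone scheme and $\theta\in(0,1)$. There is a constant $C_\theta$ with the following property. Let $O\subset\subset O'$ be bounded open sets, let $a<b$, and let $\e$ be small. Let $v$ be a component of $u$ or of $-u$, and let $\sigma^t$ be the configuration $\{v>t\}$. Then the spin energy of $w_f$ satisfies
\[
(1-\theta)\int_a^bI_\e(\sigma^t,O)\dd t\le(b-a)F_\e(u,O)+C_\theta|O'|^{1/2}F_\e(u,O')^{1/2}.
\]
\end{lemma}
\begin{proof}
Choose $s\geq1$ with $f(s\mathbf 1_{\cut(\pi)})\ge(1-\theta)w_f(\pi)$ for all $\pi$. If every pair cut by $\sigma^t(x+\cdot)$ has $\tau_{yz}(x)\ge s$, then $f(\tau(x))\geq(1-\theta)w_f(\sigma^t,x)$. Otherwise $t$ lies between $v(x+y)$ and $v(x+z)$ for a pair with $\tau_{yz}(x)<s$. These $t$ form a set of measure at most $\sum_{yz}(\e\min\{\tau_{yz}(x),s\})^{1/2}$. Joining $y$ to $z$ by nearest-neighbor bonds and using \eqref{growth}, we get $\min\{\tau_{yz}(x),s\}\le C_\theta\sum_{x'\in x+\Lambda_\rho}f(\tau(x'))$. Since $w_f$ is bounded, the claim follows by summing over $x$ and applying the Cauchy-Schwarz inequality.
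\end{proof}

\subsection{Two known results}
The first statement is contained in \cite[Theorems 3.3 and 3.5, Remark 3.6, Lemma 5.6]{Ruf}, applied to $\Z^d$ with forward edges.

\smallskip\noindent{\bf(K1)} Let $f(\tau)\geq\min\{\sum_i\tau_{0e_i},c_0\}$ with $c_0>0$, and let $O\subset\subset O'$ be Lipschitz domains. An equiintegrable sequence with $\sup_\e F_\e(u_\e,O')<\infty$ is relatively compact in $L^1(O)$. If it converges to $u$, then $u\in GSBV^2(O,\R^m)$ and, for a constant $c=c(c_0,d)>0$,
\[
\liminf_{\e\to0}F_\e(u_\e,O')\ge\int_O|\nabla u|^2\dd x+c\,\Hd(S_u\cap O).
\]

The second is the density theorem \cite[Theorem 3.1]{CT}, combined with truncation and reflection as in \cite[Lemma 5.7]{Ruf}.

\smallskip\noindent{\bf(K2)} Let $\varphi$ be a norm, $q\in\{1,2\}$, $u\in L^q\cap GSBV^2(D,\R^m)$, and let $B\supset\supset D$ be a ball. There are finite unions $\Sigma_j$ of disjoint closed $(d-1)$-simplices and functions $u_j\in W^{2,\infty}(B\setminus\Sigma_j,\R^m)$ such that $u_j\to u$ in $L^q(D)$ and
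\[
\limsup_{j\to\infty}\Big(\int_D|\nabla u_j|^2\dd x+\int_{\Sigma_j\cap\overline D}\varphi(\nu)\dd\Hd\Big)\le\int_D|\nabla u|^2\dd x+\int_{S_u}\varphi(\nu_u)\dd\Hd.
\]
Likewise, sets of finite perimeter are approximated in energy by polyhedra.

\section{The general results on spin systems}\label{s.results}
\begin{theorem}\label{t.round}
Let $d\ge3$ and $\beta>0$. Let $B_1,\dots,B_d$ be linearly independent integer matrices of the same size, put $B(\nu)=\sum_i\nu_iB_i$, and let $\varphi(\nu)=\beta\|B(\nu)\|$, where $\|\cdot\|$ is the operator norm. Then there is a spin density $w$ with surface tension $\varphi$.

Moreover, for every $\nu\in S^{d-1}$ there is a configuration $\sigma_\nu$ with $\sigma_\nu(x)=\operatorname{sign}(x\cdot\nu)$ for $|x\cdot\nu|\ge C$, whose energy measures converge weakly$^*$ to $\varphi(\nu)\Hd\res\nu^\perp$.
\end{theorem}

Taking the column vectors $B_i=e_i$ gives $\varphi(\nu)=\beta|\nu|$. Diagonal matrices give the rational crystalline norms, and block diagonal matrices give maxima of norms already obtained.

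\begin{theorem}\label{t.plane}
Let $d=2$. If a norm is the surface tension of a spin density, then it is crystalline.
\end{theorem}

\section{Application to the Mumford-Shah functional}\label{s.MS}
We defer the proofs of these two theorems and first derive the main result from them.

\begin{theorem}\label{t.main}
Let $m\geq1$.
\begin{itemize}
\item[(a)] Let $d\geq3$ and let $\varphi$ be as in Theorem \ref{t.round}. There is a Lipschitz continuous monotone scheme such that, for every $D$, the functionals $F_\e(\cdot,D)$ $\Gamma$-converge to
\[
F(u)=\int_D|\nabla u|^2\dd x+\int_{S_u}\varphi(\nu_u)\dd\Hd
\]
on $L^1\cap GSBV^2(D,\R^m)$, and to $+\infty$ elsewhere.
\item[(b)] Let $d=2$. Suppose that, for every $D$, a monotone scheme $\Gamma$-converges to $\int_Dh(\nabla u)\dd x+\int_{S_u}\varphi(\nu_u)\dd\mathcal H^1$ on $L^1\cap GSBV^2(D,\R^m)$ and to $+\infty$ elsewhere, where $h(0)=0$ and $\varphi$ is a norm. Then $\varphi$ is crystalline.
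\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
Let $w$ be given by Theorem \ref{t.round}, and let $c_0>0$ be its minimum over the patterns with active center. With $\vartheta(s)=\min\{(s-1)_+,1\}$, define
\begin{equation}\label{deff}
f(\tau)=\max\Big\{\min\Big\{\sum_{i=1}^d\tau_{0e_i},c_0\Big\},\ \max_{\pi\text{ nonconstant}}w(\pi)\,\vartheta\Big(\min_{yz\in\cut(\pi)}\tau_{yz}\Big)\Big\}.
\end{equation}
This is a Lipschitz monotone scheme, and $f(\tau)=\sum_i\tau_{0e_i}$ for small $\tau$. If $\pi'$ is nonconstant and $\cut(\pi')\subset\cut(\pi)$, then $\pi'$ is constant on both phases of $\pi$. Therefore
\begin{equation}\label{antichain}
\cut(\pi')\subset\cut(\pi)\quad\Longrightarrow\quad\pi'=\pm\pi,
\end{equation}
and consequently $w_f=w$.

\medskip\noindent\textbf{Step 1} Lower bound

\noindent Let $u_\e\to u$ in $L^1(D)$ with bounded energy. Passing to a subsequence that realizes the lower limit, we may assume that the measures $\sum_{x\in Z_\e(D)}\e^{d-1}f(\tau(x))\delta_{\e x}$ converge weakly$^*$ in $D$ to $\mu$. By (K1), $u\in GSBV^2(D,\R^m)$ and $\mu\ge|\nabla u|^2\dd x$. It remains to prove that $\mu\ge\varphi(\nu_u)\Hd\res S_u$, since the two lower bounds are mutually singular.

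At $\Hd$-a.e.\ $x_0\in S_u$ the traces $u^\pm(x_0)$ exist and differ, and $\mu(B_r(x_0))=O(r^{d-1})$. Fix such a point, a component $v$ of $\pm u$, and numbers $v^-(x_0)<a<b<v^+(x_0)$. For a.e.\ $t$ the sets $\{v_\e>t\}$ converge to $\{v>t\}$. Lemma \ref{l.thr} on $B_r(x_0)\subset B_{2r}(x_0)$, Theorem \ref{t.round} and Fatou's lemma give
\[
(1-\theta)\int_a^b\int_{\partial^*\{v>t\}\cap B_r(x_0)}\varphi(\nu)\dd\Hd\dd t\le(b-a)\,\mu(\overline{B_r(x_0)})+O(r^{d-1/2}).
\]
For each $t\in(a,b)$, the blow-up of $\{v>t\}$ at $x_0$ is a half-space with normal $\pm\nu_u(x_0)$. Divide by $r^{d-1}$, use lower semicontinuity and Fatou's lemma as $r\to0$, and then let $\theta\to0$. This shows that the lower $(d-1)$-density of $\mu$ at $x_0$ is at least $\varphi(\nu_u(x_0))$. The claim follows from \cite[Theorem 2.56]{AFP}.

\medskip\noindent\textbf{Step 2} Upper bound

\noindent By (K2) we may assume that $u$ is of class $W^{2,\infty}$ outside finitely many disjoint simplices. Let $\Sigma$ be one of them, with normal $\nu$, traces $u^\pm$, and orthogonal projection $\Pi$ onto its hyperplane. Let $\sigma$ be a lattice translate of $\sigma_\nu$ which, at mesh $\e$, equals $\pm1$ on the two sides of this hyperplane outside a band of width $C\e$. At the sites of the band with $\Pi(\e x)\in\Sigma$ we set $u_\e(x)=u^{\sigma(x)}(\Pi(\e x))$. We do this for each simplex. At all remaining sites we set $u_\e(x)=u(\e x)$, or $0$ where this is undefined. Then $u_\e\to u$ in $L^2(D)$.

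The sites within $C\e$ of the relative boundary of a simplex number $O(\e^{2-d})$, so they contribute $O(\e)$. For the other stencils that meet the band of $\Sigma$, any two sites with equal spin have $\tau_{yz}=O(\e)$. By \eqref{antichain}, only $\pi=\pm\sigma(x+\cdot)$ can contribute to the second term in \eqref{deff}. The first term is $O(\e)$ if $x$ is not active, and is at most $c_0\le w(\sigma,x)$ if it is. Hence $f(\tau(x))\le w(\sigma,x)+C\e$. There are $O(\e^{1-d})$ such sites, so their total contribution is at most $\int_{\Sigma\cap\overline D}\varphi(\nu)\dd\Hd+o(1)$. At all other sites $f(\tau)=\sum_i\tau_{0e_i}$, and these contribute $\int_D|\nabla u|^2\dd x+o(1)$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
By Theorem \ref{t.plane} it suffices to show that $\varphi$ is the surface tension of $w_f$. The $\Gamma$-liminf inequality follows from $I_\e(\sigma,D)\ge F_\e(\sigma e_1,D)$.

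Let $E$ have finite perimeter in $D$ and let $\theta\in(0,1)$. Extend $E$ to a Lipschitz domain $D'\supset\supset D$ so that its surface energy increases by at most $\theta$. Let $u_\e$ be a recovery sequence on $D'$ for $3a\mathbf 1_Ee_1$, where $a>0$. Lemma \ref{l.thr}, applied to the first component and the interval $(a,2a)$, yields levels $t_\e\in(a,2a)$ with
\[
(1-\theta)I_\e(\sigma^{t_\e},D)\le F_\e(u_\e,D')+C_\theta a^{-1}|D'|^{1/2}F_\e(u_\e,D')^{1/2}.
\]
The configurations $\sigma^{t_\e}$ converge to $E$, and the limit of $F_\e(u_\e,D')$ does not depend on $a$. We conclude by letting $\e\to0$, then $a\to\infty$, then $\theta\to0$.
\end{proof}

\begin{corollary}
Let $d\ge3$, $\beta,\gamma>0$, and let $g_\e\to g$ in $L^2(D,\R^m)$. Take the scheme of Theorem \ref{t.main} with $\varphi=\beta|\cdot|$. Then $F_\e(u,D)+\gamma\|u-g_\e\|^2_{L^2(D)}$ $\Gamma$-converges to \eqref{MS}. The discrete minimum values converge, and the discrete minimizers converge in $L^1(D)$, along subsequences, to minimizers of \eqref{MS}.
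\end{corollary}
\begin{proof}
The lower bound passes to the sum by Fatou's lemma. For $u\in L^2$, (K2) with $q=2$ and Step 2 above give recovery sequences converging in $L^2$. Discrete minimizers exist by continuity and coercivity in finitely many variables. They are bounded in $L^2(D)$, hence relatively compact in $L^1(D)$ by (K1).
\end{proof}

\section{Round Wulff shapes: proof of Theorem \ref{t.round}}\label{s.round}
\subsection{A positivity lemma}
The next lemma is the source of stability under defects. One should think of $S$ as a piece of $\Z^2$, of $P$ and $Q$ as the two unit shifts, and of $Z$ as the set of defects.

\begin{lemma}\label{l.pos}
Let $P,Q$ be permutations of a finite set $S$, and let $R=PQ$. Let $X,Y,V:S\to[-1,1]$, and let $Z\subset S$ meet every cycle of $R$. Assume that for all $s\notin Z$
\[
QPs=Rs,\qquad X(Qs)=X(s),\qquad Y(Ps)=Y(s),\qquad V(Rs)-V(s)=X(s)-Y(s).
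\]
Then $\sum_{s\in S}X(s)Y(s)\ge-C\,\#Z$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to $C\,\#Z$. Let $\Pi$ be the projection of $\R$ onto $[-2,2]$. Define $a,b:S\to[-2,2]$ by $a(Rs)=b(Rs)=0$ for $s\in Z$, and by
\[
a(Rs)=\Pi\big(a(s)+X(s)\big),\qquad b(Rs)=\Pi\big(b(s)+Y(s)\big)\qquad\text{for }s\notin Z.
\]
This determines $a$ and $b$ because every cycle meets $Z$. The overflows
\[
X^*=a+X-\Pi(a+X),\qquad Y^*=b+Y-\Pi(b+Y)
\]
take values in $[-1,1]$, and
\begin{equation}\label{cob}
X-X^*=a\circ R-a,\qquad Y-Y^*=b\circ R-b\qquad\text{on }S\setminus Z.
\end{equation}

\medskip\noindent\textbf{Step 1} $X^*Y^*\ge0$ on $S\setminus Z$

\noindent Put $k=a-b-V$. If $s\in Z$, then $|k(Rs)|\le1$. If $s\notin Z$, then $k(Rs)-k(s)=Y^*(s)-X^*(s)$. When this increment is positive, we have $b(Rs)=2$ or $a(Rs)=-2$, and hence $k(Rs)\le-V(Rs)\le1$. By induction along the cycles, $k\le1$ on $S$. In the same way $k\ge-1$, so $|a-b|\le2$. But $X^*(s)Y^*(s)<0$ with $s\notin Z$ would give $|a(Rs)-b(Rs)|=4$.

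\medskip\noindent\textbf{Step 2} Comparison of adjacent orbits

\noindent Let $Z'=Z\cup P^{-1}Z\cup Q^{-1}Z$. Outside $Z'$ we have $RQ=QR$ and $RP=PR$. The set $S\setminus Z'$ splits into at most $3\,\#Z$ \emph{runs} $s_0,\dots,s_{l-1}$, where $s_{i+1}=Rs_i$ and $s_l\in Z'$. Put $\delta=a\circ Q-a$, and write $\delta_i=\delta(s_i)$ along a run. Then
\[
\delta_{i+1}=\Pi\big(a(s_i)+X(s_i)+\delta_i\big)-\Pi\big(a(s_i)+X(s_i)\big).
\]
Thus $\delta_i$ does not change sign, and $|\delta_i|\leq4$ is nonincreasing in $i$. Moreover
\begin{equation}\label{adj}
X^*(Qs_i)-X^*(s_i)=\delta_i-\delta_{i+1}.
\end{equation}
Summing over the runs, and arguing in the same way with $b$ and $P$, we obtain
\begin{equation}\label{bv}
\sum_S|X^*\circ Q-X^*|+\sum_S|Y^*\circ P-Y^*|\le C\,\#Z.
\end{equation}

If $\delta_{i+1}\ne0$, the overflows $X^*(s_i)$ and $X^*(Qs_i)$ are neither both positive nor both negative. Then \eqref{adj} gives $|X^*(s_i)|\le|\delta_i|-|\delta_{i+1}|$. Together with \eqref{cob}, this shows that $|\sum_{i\le j}X(s_i)|\le9$ whenever $\delta_j\ne0$. Outside $Z$ we have $X-Y^*=(V+b)\circ R-(V+b)$, so $|\sum_{i\le j}Y^*(s_i)|\le15$ for the same $j$. As $\delta_i$ is monotone, summation by parts bounds $|\sum_i\delta_iY^*(s_i)|$ by $60$ on each run. The same argument applies to $b\circ P-b$, using $X-Y=V\circ R-V$. Hence
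\begin{equation}\label{abel}
\sum_S(a\circ Q-a)Y^*\approx0,\qquad\sum_S(b\circ P-b)X\approx0.
\end{equation}

\medskip\noindent\textbf{Step 3} Conclusion

\noindent Sums over $S$ are invariant under $P$ and $Q$. By \eqref{cob}, \eqref{bv} and \eqref{abel},
\begin{align*}
\sum_S(Y-Y^*)X&\approx\sum_S(b\circ P\circ Q)(X\circ Q)-\sum_SbX=\sum_S(b\circ P-b)X\approx0,\\
\sum_S(X-X^*)Y^*&\approx\sum_S(a\circ Q\circ P)(Y^*\circ P)-\sum_SaY^*=\sum_S(a\circ Q-a)Y^*\approx0.
\end{align*}
Therefore $\sum_SXY\approx\sum_SX^*Y^*$, and the last sum is at least $-\#Z$ by Step 1.
\end{proof}

\subsection{Labelled graphs}
Multiplying the $B_i$ by an integer and $w$ by a constant, we may assume that $\beta=1$ and that $\varphi(N)\ge1$ whenever $\max_i|N_i|=1$. The symmetric matrix
\[
A(\nu)=\begin{pmatrix}0&B(\nu)\\B(\nu)^T&0\end{pmatrix}\in\R^{r\times r}
\]
has largest eigenvalue $\varphi(\nu)$.

Let $n=d-1\geq2$. Given a direction $k\in\{1,\dots,d\}$, we write vectors as $(y,z)$, where $z$ is the $k$-th coordinate and $y$ lists the other $n$ coordinates. We denote by $\hat e_j$ the basis vectors of $\Z^n$ and by $\partial_j$ the forward differences on $\Z^n$.

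\begin{definition}
A \emph{labelled graph} in direction $k$, with bound $K$, consists of a function $h:\Z^n\to\Z$ with $|\partial_jh|\le1$, and of the following fields on $\Z^n$, all with integer entries bounded by $K$:
\begin{itemize}
\item a scalar $t\ge1$;
\item vectors $X^l,Y^l,V^l\in\Z^r$, for $1\le l\le r$;
\item matrices $J_j\in\Z^{r\times r}$, for $1\le j\le n$.
\end{itemize}
With $N=(-\partial_1h,\dots,-\partial_nh,1)$, they are required to satisfy
\begin{gather}
\partial_2X^l=0,\qquad\partial_1Y^l=0,\qquad V^l(y+\hat e_1+\hat e_2)-V^l(y)=X^l(y)-Y^l(y),\label{rule1}\\
\sum_{l=1}^rX^l\otimes Y^l-t\,\mathrm{Id}+A(N)=\sum_{j=1}^n\partial_jJ_j.\label{rule2}
\end{gather}
\end{definition}

For $\gamma\in\R$ and $i\in\Z$ let $[\gamma]_i=\lfloor\gamma(i+1)\rfloor-\lfloor\gamma i\rfloor$. For vectors this is understood componentwise.

\begin{lemma}\label{l.exist}
There is $K$ such that, for every $k$ and every $\alpha\in[-1,1]^n$, there exists a labelled graph in direction $k$ with bound $K$, with $|h(y)-\alpha\cdot y|\le n$ and $t(y)=[T]_{y_1}$, where $T=\varphi(-\alpha,1)$.
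\end{lemma}
\begin{proof}
The matrix $T\,\mathrm{Id}-A(-\alpha,1)$ is positive semidefinite. It therefore equals $\sum_lz^l\otimes z^l$, where the $z^l$ are the columns of its square root. These are bounded uniformly in $\alpha$. Set $t(y)=[T]_{y_1}\geq1$ and
\begin{gather*}
h(y)=\sum_j\lfloor\alpha_jy_j\rfloor,\qquad X^l(y)=[z^l]_{y_1},\qquad Y^l(y)=[z^l]_{y_2},\\
V^l(y)=\lfloor z^ly_1\rfloor-\lfloor z^ly_2\rfloor-\lfloor z^l(y_1-y_2)\rfloor\in\{0,1\}^r.
\end{gather*}
Then \eqref{rule1} holds. Denoting fractional parts by braces, we have
\[
[\gamma]_{y_j}=\gamma-\partial_j\{\gamma y_j\},\qquad
[\gamma]_{y_1}[\gamma']_{y_2}=\gamma\gamma'-\partial_1\big(\{\gamma y_1\}[\gamma']_{y_2}\big)-\partial_2\big(\gamma\{\gamma'y_2\}\big).
\]
When these identities are inserted in the left side of \eqref{rule2}, the constant terms cancel by the choice of the $z^l$. So \eqref{rule2} has a real solution $(J_j)$, bounded uniformly in $\alpha$.

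Each matrix entry of this solution is a flow on the edges of $\Z^n$ with integer divergence. Incidence matrices of directed graphs are totally unimodular \cite[Chapter 19]{Sch}. Hence, on any finite box, the flow can be rounded up or down on each edge without changing its divergence in the box. A diagonal argument gives a bounded integer solution on $\Z^n$.
\end{proof}

\subsection{The spin density}
Fix $K$ as in Lemma \ref{l.exist}. The \emph{label} of a labelled graph at $y$ is the list consisting of $k$ and of the values at $y$ of all $\partial_jh$, $t$, $X^l$, $Y^l$, $V^l$, $J_j$. There are finitely many possible labels. We number them $1,\dots,M$ and put $L=M+2$.

We turn a labelled graph into a configuration as follows. Divide $\Z^d$ into the blocks $L(y,z)+\{0,\dots,L-1\}^d$. Put the spin $+1$ on the blocks with $z\le h(y)$, and $-1$ on the others. Then, for each $y$, reverse the spins on the rod
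\[
\{s_y+ie_1:0\le i<\ell(y)\},\qquad s_y=L(y,h(y))+(1,\dots,1),
\]
where $\ell(y)$ is the number of the label at $y$. All neighbors of the rod lie in the block of $s_y$. A configuration is \emph{ideal} if it arises in this way, up to a translation and a global change of sign.

Now let $\sigma$ be any configuration. We call $s$ an \emph{anchor} if the nearest-neighbor component of $s$ in $\{\sigma=\sigma(s)\}$ is $\{s+ie_1:0\le i<\ell\}$ for some $\ell\le M$. This property and the number $\ell$ depend only on $\sigma|_{s+\Lambda_L}$. In an ideal configuration the anchors are exactly the points $s_y$, since all components other than the rods have more than $M$ sites.

An anchor $s$ thus carries a label. From it we read off $k(s)$, $N(s)$, $t(s)$ and the other fields, and we define
\[
T_js=s+L(\hat e_j,\partial_jh),\qquad1\le j\le n.
\]
We also attach to $s$ a set $\Gamma(s)$ of nearest-neighbor bonds. Its block is $s-(1,\dots,1)+\{0,\dots,L-1\}^d$, which we call $(y,h(y))$. The set $\Gamma(s)$ consists of
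\begin{itemize}
\item the bonds with exactly one endpoint in the rod;
\item the bonds between the blocks $(y,h(y))$ and $(y,h(y)+1)$;
\item for each $j$ with $\partial_jh\ne0$, the bonds between the blocks $(y,z)$ and $(y+\hat e_j,z)$, where $z=h(y)+\max\{\partial_jh,0\}$.
\end{itemize}
All these bonds lie within distance $2L$ of $s$. Let $\chi=\mathbf 1_{\{\sigma=1\}}$. Assign to the bond $(x,x+e_i)$ the vector $(\chi(x+e_i)-\chi(x))e_i$, and let $\nabla\chi(x)$ be the sum of these vectors over $i$.

In an ideal configuration we have $T_js_y=s_{y+\hat e_j}$, and the sets $\Gamma(s_y)$ partition the bonds joining opposite spins. The vectors assigned to the bonds of a rod cancel, so that
\begin{equation}\label{flux}
\text{the vectors assigned to the bonds of $\Gamma(s)$ add up to }L^{d-1}\sigma(s)N(s).
\end{equation}

A site $x$ is \emph{regular} for $\sigma$ if $\sigma$ agrees with some ideal configuration on $x+\Lambda_{6L}$. Otherwise it is a \emph{defect}. For a constant $\kappa\geq1$ to be chosen, we set
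\[
w_0(\sigma,x)=\begin{cases}\kappa&\text{if $x$ is a defect,}\\ L^{d-1}t(x)&\text{if $x$ is a regular anchor,}\\0&\text{otherwise,}\end{cases}
\qquad w(\sigma,x)=\frac1{\#\Lambda_{2L}}\sum_{y\in\Lambda_{2L}}w_0(\sigma,x+y).
\]
Then $w$ depends only on $\sigma|_{x+\Lambda_{8L}}$, is even, and vanishes on constant patterns. An active site is either a defect or lies within $2L$ of an anchor, and $w_0\geq1$ at all defects and anchors. So $w$ is a spin density. The energy measures of $w$ and $w_0$ have the same local weak$^*$ limits.

\subsection{Calibration and conclusion}
For a finite set $U\subset\Z^d$, let $\partial U$ be the set of sites within distance $2L$ of both $U$ and its complement. Let $\Xi$ be the set of vectors $\xi=(p\cdot B_iq)_{i=1}^d$, where $p$ and $q$ are unit vectors. Then $\varphi(\nu)=\max_{\xi\in\Xi}\xi\cdot\nu$.

\begin{proposition}\label{p.cal}
There are $\kappa$ and $C$ such that, for all $\sigma$, all finite $U$ and all $\xi\in\Xi$,
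\[
\sum_{x\in U}w_0(\sigma,x)\ge\sum_{x\in U}\xi\cdot\nabla\chi(x)-C\sum_{x\in\partial U}w_0(\sigma,x).
\]
\end{proposition}

\begin{proof}
Call a site \emph{bad} if it is a defect in $U$, or if it lies in $\partial U$ and has $w_0>0$. Let $b$ be the number of bad sites, and let $S$ be the set of regular anchors in $U$. All constants below are independent of $\kappa$.

\medskip\noindent\textbf{Step 1} The flux

\noindent For $s\in S$, the bonds in $\Gamma(s)$ join opposite spins and \eqref{flux} holds. The sets $\Gamma(s)$, $s\in S$, are disjoint. Indeed, two anchors sharing a bond are within $4L$ of each other, so both are anchors of the ideal configuration seen from one of them.

If $s\in S$ and $\Gamma(s)$ contains a bond $(x,x+e_i)$ with $x\notin U$, then $s$ is bad. Conversely, let $x\in U$, and suppose that $(x,x+e_i)$ joins opposite spins and belongs to no $\Gamma(s)$ with $s\in S$. Either $x$ is a defect, or the bond belongs to $\Gamma(s)$ for an anchor $s\notin S$ within $2L$ of $x$. In the second case $s$ is a defect in $U$ or lies in $\partial U$, so it is bad. We conclude that
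\begin{equation}\label{step1}
\Big|\sum_{x\in U}\nabla\chi(x)-L^{d-1}\sum_{s\in S}\sigma(s)N(s)\Big|\le Cb.
\end{equation}

\medskip\noindent\textbf{Step 2} The cost of the anchors

\noindent Fix a sign and let $S^\pm=\{s\in S:\sigma(s)=\pm1\}$. For $s\in S^\pm$, the sites $T_1s,\dots,T_ns$ and $T_1T_2s=T_2T_1s$ are anchors with the same spin and the same direction $k$. They lie within $2L$ of $s$, and their labels are related to that of $s$ by \eqref{rule1} and \eqref{rule2}. Let $Z$ be the set of $s\in S^\pm$ for which one of these sites is not in $S$. Such a site is bad, so $\#Z\le Cb$.

Each $T_j$ is injective on $S^\pm$. Indeed, two anchors with the same image are within $2L$ of each other, hence belong to one ideal configuration. We restrict $T_j$ to $\{s\in S^\pm:T_js\in S^\pm\}$ and extend this restriction arbitrarily to a permutation $P_j$ of $S^\pm$. Outside $Z$ we have $P_j=T_j$ and $P_1P_2=P_2P_1=T_1T_2$. The map $T_1T_2$ preserves $k$ and strictly increases the coordinate $y_1$. Hence every cycle of $P_1P_2$ meets $Z$.

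Let $\xi$ correspond to $p$ and $q$, and let $c=(p,\pm q)/\sqrt2$. Then $|c|=1$ and $c\cdot A(N)c=\pm\xi\cdot N$. By \eqref{rule1}, Lemma \ref{l.pos} applies to $c\cdot X^l$, $c\cdot Y^l$ and $c\cdot V^l$, after division by $K\sqrt r$. It gives
\[
\sum_{S^\pm}(c\cdot X^l)(c\cdot Y^l)\ge-Cb\qquad\text{for each }l.
\]
Multiplying \eqref{rule2} by $c$ on both sides, we find that on $S^\pm\setminus Z$
\[
t=\pm\xi\cdot N+\sum_l(c\cdot X^l)(c\cdot Y^l)-\sum_jc\cdot(J_j\circ P_j-J_j)c.
\]
All terms are bounded, and the last one sums to zero over $S^\pm$. Adding the results for the two signs, we obtain
\begin{equation}\label{step2}
\sum_{s\in S}t(s)\ge\sum_{s\in S}\sigma(s)\,\xi\cdot N(s)-Cb.
\end{equation}

By \eqref{step1} and \eqref{step2},
\[
\sum_{x\in U}w_0(\sigma,x)\geq\sum_{x\in U}\xi\cdot\nabla\chi(x)+\kappa\,\#\{\text{defects in }U\}-Cb.
\]
Since $w_0\ge1$ wherever it is positive, the claim follows by choosing $\kappa\ge C$.
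\end{proof}

\begin{proof}[Proof of Theorem \ref{t.round}]
Let $\sigma_\e\to E$ in $L^1(D)$ with bounded energy. Let $\mu$ be a weak$^*$ limit in $D$ of the energy measures, along a subsequence realizing the lower limit. Fix $\xi\in\Xi$ and $0\le\eta\in C_c^1(D)$. Apply Proposition \ref{p.cal} to the sets $U_s=\{x:\eta(\e x)>s\}$, multiply by $\e^{d-1}$, and integrate over $s>0$. A given site belongs to $\partial U_s$ only for $s$ in a set of measure $O(\e)$, so the error term vanishes as $\e\to0$. Summation by parts gives
\[
\int\eta\dd\mu\ge-\int_E\xi\cdot\nabla\eta\dd x.
\]
The set $\Xi$ is symmetric and spans $\R^d$, so $E$ has finite perimeter in $D$. Taking the supremum over a countable dense subset of $\Xi$, we get $\mu\ge\varphi(\nu_E)\Hd\res\partial^*E$. This is the $\Gamma$-liminf inequality.

Given $\nu\in S^{d-1}$, choose $k$ with $|\nu_k|$ maximal and write $\nu/\nu_k=(-\alpha,1)$. Let $\sigma_\nu$ be the ideal configuration obtained from Lemma \ref{l.exist}, with the appropriate global sign. It equals $\operatorname{sign}(x\cdot\nu)$ outside a slab around $\nu^\perp$, and it has no defects. It has one anchor for each $y\in\Z^n$, and the sum of $t$ over $j$ consecutive values of $y_1$ is $jT+O(1)$. Its energy per unit of area projected along $e_k$ therefore tends to $T=\varphi(\nu)/|\nu_k|$. This is the second statement of the theorem.

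For a polyhedron, we use lattice translates of the corresponding $\sigma_\nu$ in bands of width $C\e$ around the facets. The $O(\e^{2-d})$ sites near the $(d-2)$-dimensional faces cost $O(\e)$. This gives the $\Gamma$-limsup inequality for polyhedra, and the general case follows from (K2).
\end{proof}

\section{Crystallinity in the plane: proof of Theorem \ref{t.plane}}\label{s.plane}
Let $w$ be a spin density on $\Z^2$ with surface tension $\varphi$. Define
\[
\|v\|=\varphi(-v_2,v_1),\qquad W=\{\xi\in\R^2:\xi\cdot v\le\|v\|\text{ for all }v\}.
\]
We have to show that $W$ is a polygon. If $E$ has outer normal $\nu$, we write $\tg=(\nu_2,-\nu_1)$, so that $\varphi(\nu)=\|\tg\|$. We use only two consequences of $\Gamma$-convergence.
\begin{itemize}
\item[(P1)] If $\sigma_\e\to E$ in $L^1_{\rm loc}$ and the energy measures converge to $\mu$, then $\mu\ge\|\tg\|\mathcal H^1\res\partial^*E$.
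\item[(P2)] In any rectangle, a half-plane $E$ is the limit of configurations whose energy measures converge locally to $\|\tg\|\mathcal H^1\res\partial E$.
\end{itemize}
Both properties persist under a change of lattice basis. They also persist if $w$ is averaged over a large square, which restores positivity at the sites that are active for the new basis.

For every $\xi\in\partial W$ there is a primitive vector $v\in\Z^2$ with $|\xi\cdot v|<\|v\|$. Take $v$ as the second basis vector, and recall that $W=-W$ and that $\partial W$ is compact. It then suffices to prove that
\[
\gamma(\lambda)=\max\{\gamma:(\gamma,\lambda)\in W\}
\]
is piecewise affine on each compact interval $J\subset(-\|e_2\|,\|e_2\|)$.

Fix $J$. Constants may depend on $J$, but not on $\lambda\in J$. Put $\xi_\lambda=(\gamma(\lambda),\lambda)$. Then $\|v\|-\xi_\lambda\cdot v\ge c|v_2|-C|v_1|$. The outer normals of $W$ at $\xi_\lambda$ have a nonnegative first component, so
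\begin{equation}\label{cone}
\xi_\lambda\cdot v=\|v\|\quad\Longrightarrow\quad|v_2|\le Cv_1.
\end{equation}

\subsection{Optimal periodic interfaces}
Let $\mathcal E(\sigma;a,b)$ be the sum of $w(\sigma,x)$ over the columns $a\le x_1<b$. A \emph{$(q,p)$-interface}, with $q\geq1$, is a configuration that is invariant under translation by $(q,p)$ and that equals $+1$ far down and $-1$ far up in each column. Applying (P1) to its rescalings gives
\begin{equation}\label{perlow}
\mathcal E(\sigma;0,q)\ge\|(q,p)\|.
\end{equation}
Its \emph{excess} is $\mathcal E(\sigma;0,q)-\xi_\lambda\cdot(q,p)\geq0$.

A \emph{piece} of width $n$ and slope $s$ is a configuration that agrees with $\{x_2\le sx_1\}$ except at finitely many sites with $2\rho+2\le x_1\le n-2\rho-2$. There is a function $\omega$ with $\omega(n)\le Cn$ and $\omega(n)=o(n)$ such that, for each $\lambda\in J$ and each $n$, some piece with $|s|\le C$ satisfies
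\begin{equation}\label{piece}
\mathcal E(\sigma;0,n)-\xi_\lambda\cdot(n,\lfloor sn\rfloor)\le\omega(n).
\end{equation}
To see this, choose $s$ with $\xi_\lambda\cdot(1,s)=\|(1,s)\|$ and use (P2) at mesh $1/n$ in a rectangle $(0,1)\times(-C,C)$. In a frame of thickness $\theta$ near its boundary, there is a lattice contour whose $2\rho$-neighborhood contains only $o(n)$ sites where the configuration differs from $\{x_2\le sx_1\}$. Switching to $\{x_2\le sx_1\}$ outside this contour costs $O(\theta n)+o(n)$. Uniformity in $\lambda$ follows by using a finite net of slopes for each accuracy $\theta$.

For given $q$ and $\lambda$, let $\sigma=\sigma_{q,\lambda}$ minimize the excess among all $p\in\Z$ and all $(q,p)$-interfaces. A minimizer exists, because \eqref{perlow} bounds $p$ and the energy takes finitely many values below any bound. Repeating a piece periodically shows that the minimal excess is at most $\omega(q)+C$. In particular $|p|+\mathcal E(\sigma;0,q)\le Cq$.

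Let $h_a$ be the height of the lowest active site in column $a$. Let $\Delta$ be the smallest integer such that, in every column $a$, all active sites have heights in $[h_a,h_a+\Delta)$. Then $|h_{a+1}-h_a|\le2\Delta$. Let $\Delta_a\le C\Delta$ be one plus the vertical extent of the set of active sites with $|x_1-a|\le2\rho+1$.

\begin{lemma}\label{l.min}
The minimizers have the following properties.
\begin{itemize}
\item[(i)] $\Delta\le Cq$.
\item[(ii)] If $x$ is active and $C\le r\le q/4$, the energy in $x+\Lambda_r$ is at least $cr$.
\item[(iii)] For $a<b\le a+q$,
\[
\mathcal E(\sigma;a,b)-\xi_\lambda\cdot(b-a,h_b-h_a)\le\omega(b-a)+C(\Delta_a+\Delta_b).
\]
\item[(iv)] For all $a<b$, $\ |h_b-h_a|+\mathcal E(\sigma;a,b)\le C(b-a+\Delta)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) There are at most $Cq$ active sites per period, so $x_2-px_1/q$ takes at most $Cq$ values on active sites. Suppose that two consecutive values differ by more than a large constant. Then $\sigma$ is constant on a wide strip between them. If this constant is $+1$, extend it to everything below the strip. If it is $-1$, extend it to everything above. The result is a $(q,p)$-interface with less energy, which is impossible.

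(ii) Suppose that a square frame of width $2\rho+2$, surrounding $x$ and contained in $x+\Lambda_r$, has no active site. Then $\sigma$ is constant on it. Filling its interior with this constant, in every period, lowers the energy. So each of the $cr$ disjoint frames contains an active site.

(iii) Replace the columns $a\le x_1<b$ by a piece satisfying \eqref{piece}, starting at height $h_a$. Shift the remaining columns of the period vertically to match its other end, and extend periodically. The two seams cost at most $C(\Delta_a+\Delta_b)$. Since $p$ is free in the minimization, comparing the excesses gives (iii).

(iv) Repeat the columns $a\le x_1<b$ with period $(b-a,h_b-h_a)$. The seam costs at most $C\Delta$, so \eqref{perlow} gives $\mathcal E(\sigma;a,b)\ge\|(b-a,h_b-h_a)\|-C\Delta$. Together with (iii), this proves (iv) for $b-a\le q$. The general case follows by periodicity.
\end{proof}

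\subsection{Bounded width and conclusion}
\begin{proposition}\label{p.width}
The width $\Delta$ is bounded uniformly in $q$ and $\lambda\in J$.
\end{proposition}

\begin{proof}
Suppose that $\Delta\to\infty$ along a sequence with $\lambda\to\lambda_0$, and put $\xi=\xi_{\lambda_0}$. By Lemma \ref{l.min}(i) we may assume that $q/\Delta\to P\in(0,\infty]$. Translate so that $(0,0)$ and $(0,\Delta-1)$ are active, and take the mesh $\e=1/\Delta$. By (iv), a subsequence converges in $L^1_{\rm loc}$ to a set $E$, and its energy measures converge to a measure $\mu$.

By (ii), $\supp\mu$ is the local Hausdorff limit of the rescaled active sites. From (P1), (ii) and (iv) we obtain the following properties.
\begin{itemize}
\item[(A)] $\mu\ge\|\tg\|\mathcal H^1\res\partial^*E$, and $\mu\le C$ on each vertical strip of unit width.
\item[(B)] $\mu(B_r(x))\ge cr$ for $x\in\supp\mu$ and $r\le r_0$, with some $r_0>0$.
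\item[(C)] $|x_2-x_2'|\le C(1+|x_1-x_1'|)$ for $x,x'\in\supp\mu$. In each column, $E$ contains the points far below $\supp\mu$ and none of the points far above it.
\end{itemize}
Let $\osc(a)$ be the diameter of $\supp\mu\cap\{x_1=a\}$. Then $\osc\le C$ and $\osc(0)\ge1$. Consider the nonnegative measure
\[
\varrho=\mu-(\xi\cdot\tg)\,\mathcal H^1\res\partial^*E.
\]

\medskip\noindent\textbf{Step 1} If $\varrho=0$, then $\osc\equiv0$

\noindent In this case $\mu=\|\tg\|\mathcal H^1\res\partial^*E$ and $\xi\cdot\tg=\|\tg\|$ a.e. By \eqref{cone}, $\mathbf 1_E$ is nonincreasing in all directions of a cone around $e_2$. So $E$ is the subgraph of a Lipschitz function, and $\supp\mu$ is its graph. This argument applies to any pair $(E,\mu)$ satisfying (A) and (C).

\medskip\noindent\textbf{Step 2} $\varrho=0$

\noindent If $P<\infty$, the pair $(E,\mu)$ is periodic. The mass of $\varrho$ per period is the limit of the excess divided by $\Delta$. This limit is zero because $\omega(q)=o(q)$.

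Let $P=\infty$ and $a<b$. We apply Lemma \ref{l.min}(iii) to the columns $a'=\lfloor a\Delta\rfloor$ and $b'=\lfloor b\Delta\rfloor$. By the Hausdorff convergence, $\limsup\Delta_{a'}/\Delta\le\osc(a)$, and likewise at $b$. By the Gauss-Green formula, the integral of $\tg$ over $\partial^*E\cap((a,b)\times\R)$ differs from any limit point of $(b'-a',h_{b'}-h_{a'})/\Delta$ by at most $\osc(a)+\osc(b)$. Hence
\begin{equation}\label{excess}
\varrho\big((a,b)\times\R\big)\le C\big(\osc(a)+\osc(b)\big).
\end{equation}
In particular $\varrho(\R^2)<\infty$.

Take points $x^j\in\supp\mu$ with $|x^j_1|\to\infty$, and translate $(E,\mu)$ by $-x^j$. A subsequence converges to a pair $(E',\mu')$ satisfying (A) and (C), where we use lower semicontinuity for (A). The measure $\tg\,\mathcal H^1\res\partial^*E$ is a rotation of $D\mathbf 1_E$, so it passes to the limit. As $\varrho$ is finite, the measure $\varrho'$ associated with $(E',\mu')$ vanishes. By Step 1, $\supp\mu'$ meets $\{x_1=0\}$ in a single point. By (B), all limits of points of the translated supports belong to $\supp\mu'$. Therefore $\osc(x^j_1)\to0$.

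We have shown that $\osc(a)\to0$ as $|a|\to\infty$. Now \eqref{excess} gives $\varrho=0$.

\smallskip
Steps 1 and 2 contradict $\osc(0)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.plane}]
By Proposition \ref{p.width}, the restrictions of all the minimizers $\sigma_{q,\lambda}$ to $2\rho+1$ consecutive columns fall into finitely many classes modulo translations. Take these classes as the vertices of a directed graph, and the classes of restrictions to $2\rho+2$ columns as its edges. Each edge carries two numbers. The first is the energy of the central column of its initial vertex. The second is the integer change in the height of the lowest spin $-1$ from that column to the next.

A closed walk of length $q'$ and total height change $p'$ defines a $(q',p')$-interface with the same total energy. Let $(s_i,E_i)$, $1\le i\le i_0$, be the mean height change and the mean energy per step of the finitely many simple cycles. By \eqref{perlow},
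\[
E_i-\lambda s_i\ge\|(1,s_i)\|-\lambda s_i\ge\gamma(\lambda).
\]
On the other hand, $\sigma_{q,\lambda}$ defines a closed walk of length $q$, which decomposes into simple cycles. Its excess is at most $\omega(q)+C$, so
\[
\min_i(E_i-\lambda s_i)\le\frac{\mathcal E(\sigma_{q,\lambda};0,q)-\lambda p}{q}\le\gamma(\lambda)+\frac{\omega(q)+C}q.
\]
Letting $q\to\infty$, we find $\gamma(\lambda)=\min_i(E_i-\lambda s_i)$ for all $\lambda\in J$. Thus $\gamma$ is piecewise affine on $J$, and $W$ is a polygon.
\end{proof}

\end{document}
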